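\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\mathfrak B}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\la}{\lambda}

\title{Line-transitive point-imprimitive linear spaces\\ with line size at most 25}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite linear spaces with a line-transitive, point-imprimitive group $G$ have been classified for line size $k\le 12$. We treat the range $13\le k\le 25$. If the space is not a projective plane, then $G$ has an abelian point-regular normal subgroup, and the parameters are one of fourteen explicit sets, for which existence remains open. In particular there is no example with $k=15$ or $18$, and every example with $k=14$ is a projective plane. The proof uses a parity theorem that holds for every line size.

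\smallskip\noindent
{\bf Keywords}: linear space, line-transitive group, imprimitive group, difference family.

\noindent
{\bf AMS subject classification}: 05B05, 05B25, 20B25
\end{abstract}

\section{Introduction}

Let $\cS=(\cP,\cL)$ be a {\em finite linear space}: $\cP$ is a set of $v$ points, $\cL$ is a set of $b$ subsets called lines, each of size at least two, and any two points lie on a unique line. A group $G$ of automorphisms is {\em line-transitive} if it has a single orbit on $\cL$. In that case $G$ is also transitive on $\cP$ \cite{Block}, the lines have a common size $k$, and each point is on $r=(v-1)/(k-1)$ lines. We call $\cS$ {\em non-trivial} if $2<k<v$, and we call $G$ {\em point-imprimitive} if it preserves a non-trivial partition of $\cP$.

Delandtsheer and Doyen \cite{DD} showed that each line size allows only finitely many line-transitive, point-imprimitive spaces. These were determined for $k\le 8$ by Camina and Mischke \cite{CM}, and for $k\le 12$ by Praeger and Zhou \cite{PZ}. The weaker condition $\gcd(k,r)\le 12$ was then shown to give no further examples; this is the combined result of Betten et al.\ \cite{BDLNPZ}, Guan, Tian and Zhou \cite{GTZ}, and Hao, Guan and Wang \cite{HGW}. As far as we know, that is the widest range treated so far. It says nothing about spaces with $k\ge 13$ and $\gcd(k,v)=1$, since these have $\gcd(k,r)=k$. We extend the range to $k\le 25$, up to a short list of undecided cases. We write $F(G)$ for the Fitting subgroup of $G$.

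\begin{theorem}\label{thm:1}
Let $G$ be a line-transitive, point-imprimitive group of automorphisms of a non-trivial finite linear space $\cS$ with $v$ points and line size $k\le 25$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\cS=\PG_2(q)$ with $q\in\{4,7,9,11,13,16,19,23\}$.
\item[(b)] $\cS$ is the Mills or the Colbourn--McCalla design, with $(k,v)=(6,91)$, or one of the $467$ designs of {\rm\cite{NNOPP}}, with $(k,v)=(8,729)$.
\item[(c)] $\cS$ is a non-Desarguesian projective plane of order $13$, $16$ or $19$, and $F(G)$ is cyclic of order $v/3$.
\item[(d)] $(k,v)$ is one of the fourteen pairs in Table~{\rm\ref{tab:main}}.
\end{enumerate}
In particular $k\ne 15,18$, and if $k=14$ then $\cS$ is a projective plane.
\end{theorem}

Most of the work goes into the next result. It is the counterpart for $13\le k\le 25$ of \cite[Theorem 1.2]{PZ}, which covers $9\le k\le 12$.

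\begin{theorem}\label{thm:2}
Let $\cS$ and $G$ be as in Theorem~{\rm\ref{thm:1}}. Suppose that $13\le k\le 25$ and that $\cS$ is not a projective plane. Then $F=F(G)$ is abelian and regular on points, and $G$ has a line-transitive subgroup $H=F:\langle h\rangle$, where $k,v,F$ and the order $|h|$ are as in a line of Table~{\rm\ref{tab:main}}. Except when $|h|=9$ in Line $7$ or $11$, the group $H$ is a Frobenius group acting regularly on lines.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|c|ccc|c|c|}
\hline
\mbox{Line}&k&v&b/v&F&|h|\\ \hline
1&13&469&3&Z_7\times Z_{67}&3\\
2&13&781&5&Z_{11}\times Z_{71}&5\\
3&16&721&3&Z_7\times Z_{103}&3\\
4&17&817&3&Z_{19}\times Z_{43}&3\\
5&17&3537&13&Z_3^3\times Z_{131}&13\\
6&19&1027&3&Z_{13}\times Z_{79}&3\\
7&20&1141&3&Z_7\times Z_{163}&3\mbox{ or }9\\
8&21&1261&3&Z_{13}\times Z_{97}&3\\
9&21&2101&5&Z_{11}\times Z_{191}&5\\
10&21&3781&9&Z_{19}\times Z_{199}&9\\
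11&22&1387&3&Z_{19}\times Z_{73}&3\mbox{ or }9\\
12&23&1519&3&Z_{49}\times Z_{31}\mbox{ or }Z_7^2\times Z_{31}&3\\
13&24&2761&5&Z_{11}\times Z_{251}&5\\
14&25&22201&37&Z_{149^2}\mbox{ or }Z_{149}^2&37\\ \hline
\end{array}
\]
\caption{The cases of Theorem~\ref{thm:2}}\label{tab:main}
\end{table}

In \cite{PZ} the parameter sets with $b$ even were all eliminated by arguments that use the small size of the parameters. We replace those arguments by a theorem which needs neither imprimitivity nor a bound on $k$.

\begin{theorem}\label{thm:3}
Let $G$ be a line-transitive group of automorphisms of a non-trivial finite linear space with $\gcd(k,v)=1$. Suppose that $G$ has a point-transitive nilpotent normal subgroup $M$. Then $b$ is odd in each of the following cases: {\rm(i)} $k$ is odd; {\rm(ii)} $G/M$ is nilpotent; {\rm(iii)} $b/v$ is a prime power.
\end{theorem}

\begin{corollary}\label{cor}
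Let $\cS$ be a non-trivial finite linear space, not a projective plane, with $v$ square-free and coprime to $k$. If $G$ is a soluble line-transitive group of automorphisms, then $G$ has a cyclic point-regular normal subgroup, and $b$ is odd.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a)] The spaces in Theorem~\ref{thm:1}(a) and (b) are examples; in (a) take a Singer cycle. We know of no example for (c) or (d), and we have not excluded these cases. So Theorem~\ref{thm:1} is a complete classification for the new line sizes $15$ and $18$, and a reduction for the others.
\item[(b)] When $|h|=b/v$, a line of Table~\ref{tab:main} asks for a $k$-subset of $F$ whose $k(k-1)$ differences represent each non-trivial $\langle h\rangle$-orbit exactly once. The three problems of this kind in \cite{PZ} were settled by exhaustive computer searches. We have not carried out such searches.
\item[(c)] One would like to show that, for all $k$, the only examples are Desarguesian planes and the spaces in Theorem~\ref{thm:1}(b). This includes the point-imprimitive case of the open conjecture that point-transitive planes are Desarguesian; see \cite{Gill}.
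\end{enumerate}
\end{remark}

Section 2 contains the results valid for all $k$, including the proofs of Theorem~\ref{thm:3} and Corollary~\ref{cor}. Section 3 lists the parameters and the primitive groups that can arise, and Section 4 analyses them. Our own arguments need no computer, but the results we quote depend on computation and on the classification of finite simple groups.

\section{Preliminary Results}

\subsection{Notation and hypotheses}

The following assumptions are in force throughout this section.

\medskip\noindent
{\sc Hypotheses.} {\it $\cS=(\cP,\cL)$ is a non-trivial finite linear space with $\gcd(k,v)=1$, and $G$ is a line-transitive group of automorphisms. The symbols $\alpha$ and $\la$ denote a point and a line, and $t=b/v=r/k$.}

\medskip
Since $vr=bk$, the number $t$ is an integer, and
\[
v=1+tk(k-1).
\]
Thus $v$ is odd and coprime to $t$. Also $t=1$ exactly when $\cS$ is a projective plane. A subgroup that fixes a pair of points setwise fixes the line through them. Given a partition of $\cP$, an {\em inner pair} is a $2$-subset of one of its classes.

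We use three standard facts about finite groups.
\begin{itemize}
\item If $G$ has no components (subnormal quasisimple subgroups), then $F=F(G)$ contains its centraliser, and $G/F$ acts faithfully on $F/\Phi(F)$.
\item (Glauberman's lemma \cite[Lemma 3.24]{Isaacs}.) Let a permutation group have a transitive normal subgroup $M$ of odd order and a $2$-subgroup $X$. Then $C_M(X)$ is transitive on the fixed points of $X$.
\item (The Brauer--Wielandt formula \cite{Wielandt}.) Let a four-group $V$, with involutions $v_1,v_2,v_3$, act on a group $W$ of odd order. Then $|W|\,|C_W(V)|^2=\prod_i|C_W(v_i)|$.
\end{itemize}

\subsection{Some lemmas}

The first lemma is known; see \cite{DD}, \cite{DNP} and \cite[Lemma 1]{CS} for its three parts.

\begin{lemma}\label{lem:basic}
Consider a $G$-invariant partition of $\cP$, possibly trivial, with $d$ classes of size $c$. Let $x$ be the number of inner pairs on a line.
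\begin{enumerate}
\item[(a)] $c=1+2tx$ and $d\equiv1\pmod{2t}$.
\item[(b)] If $t>1$ and $d>1$, then $G$ induces a non-abelian group on the classes.
\item[(c)] A non-identity element of $G$ fixes at most $r+k-3$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Counting inner pairs gives $bx=v(c-1)/2$. Also $v\equiv1\pmod{2t}$.

(b) If $\beta\ne\alpha$, then $G_{\alpha\beta}$ fixes a line, so $vt$ divides $v|G_\alpha:G_{\alpha\beta}|$. Hence $t$ divides the length of each $G_\alpha$-orbit in $\cP\setminus\{\alpha\}$. As $t$ does not divide $c$, the group $G_\alpha$ fixes only one class. So $G$ does not induce a regular group on the classes.

(c) Let $g$ move $\beta$. Every line through $\beta$, other than the line joining $\beta$ to $\beta^g$, contains at most one fixed point of $g$. That line contains at most $k-2$.
\end{proof}

The count in part (b) of the next lemma is similar to counts in \cite{PT}.

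\begin{lemma}\label{lem:p}
Let $N\ne1$ be a normal $p$-subgroup of $G$, with point orbits of length $c$.
\begin{enumerate}
\item[(a)] $N_\la=N_\gamma$ for some $\gamma\in\la$.
\item[(b)] Suppose that $N_\alpha\neq1$, and let $j$ be the number of points of $\la$ fixed by $N_\la$. Then $2\le j<k$ and $p\mid k-j$. The number $1+tj(j-1)$ divides $v$ and is at most $r+k-3$. Moreover
\begin{equation}\label{eq:p}
c-1\ge t\bigl((p-1)(k-j)+2\bigr).
\end{equation}
In particular $c>p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $p\mid v$, so $p\nmid k$, and $N_\la\le N_\gamma$ for some $\gamma\in\la$. The subgroup $N_\gamma$ is properly contained in its normaliser in $N$. It therefore fixes a second point of $\gamma^N$, and so it fixes a line. All line stabilisers in $N$ have the same order, so $N_\la=N_\gamma$.

(b) Partition $\cP$ by putting two points in the same class when they have the same stabiliser in $N$. This partition is $G$-invariant, and the class of $\alpha$ is the fixed point set of $N_\alpha$. By Lemma~\ref{lem:basic}(c) the class size is at most $r+k-3$, and by the proof of (a) it exceeds $1$.

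If two points of $\la$ lie in one class, then their stabiliser is contained in $N_\la$, and so equals it. Hence $\la$ has exactly $\binom j2$ inner pairs, and the class size is $1+tj(j-1)$. This gives every assertion except \eqref{eq:p}.

Now take the partition into $N$-orbits. The $k-j$ points of $\la$ moved by $N_\la$ lie in $N_\la$-orbits of length at least $p$, so they give at least $(p-1)(k-j)/2$ inner pairs. By the proof of (a) and line-transitivity, $\la$ also contains an inner pair of fixed points of $N_\la$. Lemma~\ref{lem:basic}(a) now gives \eqref{eq:p}.
\end{proof}

The following lemma is our main tool against insoluble normal subgroups. Other restrictions on intransitive normal subgroups may be found in \cite{DNP}.

\begin{lemma}\label{lem:orb}
Let $N\trianglelefteq G$, and suppose that $N$ is intransitive on $\cP$ or that $C_G(N)\ne1$. Let $Y$ be an $N$-orbit in $\cP$, and let $\cB$ be a $G_Y$-invariant partition of $Y$ with at least two classes. Then $G_Y$ permutes the $N$-orbits on ordered pairs of distinct classes of $\cB$ in orbits whose lengths are divisible by $t$.

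Consequently $t$ divides $|G_Y^{\cB}:N^{\cB}|$, and each non-trivial subdegree of $N^\cB$ occurs with multiplicity divisible by $t$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $t$, and let $t_\ell$ be the $\ell$-part of $t$. Since $\ell\nmid v$, a Sylow $\ell$-subgroup of $N$ fixes a point in every $N$-orbit. It also fixes pointwise the $C_G(N)$-orbit of such a point. Under either assumption it fixes two points, and hence a line. So $\ell\nmid|N:N_\la|$, and $t_\ell$ divides $|G:NG_\la|=b/|N:N_\la|$.

Let $B,B'\in\cB$ be distinct, and let $R$ be a Sylow $\ell$-subgroup of $E=G_B\cap G_{B'}$. As $|B|$ divides $v$, the group $R$ fixes a point of $B$ and a point of $B'$, and hence a line. Thus $t_\ell$ divides $|G:NR|$. The indices $|G:G_Y|$ and $|NE:NR|$ are coprime to $\ell$, so $t_\ell$ divides $|G_Y:NE|$. Finally, $NE$ is the stabiliser in $G_Y$ of the $N$-orbit of $(B,B')$.
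\end{proof}

\subsection{The parity of the number of lines}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:3}}]
Since $v$ is odd, the Sylow $2$-subgroup of $M$ fixes a point. It is normal in $G$, so it is trivial. Apply Lemma~\ref{lem:p}(a) to each Sylow subgroup of $M$. As $M$ is transitive and is the direct product of these subgroups, $M_\la$ is conjugate in $M$ to $M_\alpha$. So $M$ has exactly $t$ orbits on $\cL$, each of length $v$.

For a $2$-subgroup $X$ of $G$, let $f(X)\ge1$ be its number of fixed points, and let $\Omega(X)$ be the set of $M$-orbits on lines that it leaves invariant. Let $O\in\Omega(X)$. Then $X$ fixes some $\la\in O$. The number of points $\gamma$ with $M_\gamma=M_\la$ is $|N_M(M_\la):M_\la|$, which is odd, so $X$ fixes such a point $\gamma$. The map $\gamma^m\mapsto\la^m$, for $m\in M$, is an $MX$-equivariant bijection $\cP\to O$. Hence $X$ fixes exactly $f(X)$ lines of $O$. By Glauberman's lemma, these lines all contain the same number $j_O(X)$ of fixed points of $X$.

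Counting ordered pairs of fixed points gives
\begin{equation}\label{eq:1}
f(X)-1=\sum_{O\in\Omega(X)}j_O(X)\bigl(j_O(X)-1\bigr).
\end{equation}
Suppose that $X$ has index $2$ in $X'$. A point fixed by $X$ but not by $X'$ lies on exactly one line fixed by $X'$. Therefore
\begin{equation}\label{eq:2}
f(X)-f(X')=f(X')\sum_{O\in\Omega(X')}\bigl(j_O(X)-j_O(X')\bigr).
\end{equation}

Now assume that $b$ is even, so that $t$ is even. Let $P$ be a Sylow $2$-subgroup of $G$, with a chief series $1=P_0<P_1<\dots<P_n=P$. Since $P$ fixes no line, it fixes a unique point $\alpha$.

\smallskip
{\sc Case} (i). Here every $j_O(X)$ is odd. Suppose that $f(P_{i+1})=1$, and write $j_O=j_O(P_i)$. Then \eqref{eq:1} and \eqref{eq:2} give
\[
f(P_i)-1=\sum_{O\in\Omega(P_i)}j_O(j_O-1)=\sum_{O\in\Omega(P_{i+1})}(j_O-1).
\]
Since $\Omega(P_{i+1})\subseteq\Omega(P_i)$, every $j_O$ equals $1$, and $f(P_i)=1$. By downward induction $v=f(P_0)=1$, which is absurd.

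\smallskip
{\sc Case} (ii). Each $MP_i$ is normal in $G$, so $G=MN_G(P_i)$ by the Frattini argument. Hence either $\Omega(P_i)$ is empty, or it consists of all $t$ orbits and $j_i=j_O(P_i)$ does not depend on $O$. Let $s$ be maximal such that $\Omega(P_s)\ne\emptyset$. Then $s<n$. Also $j_s\le1$, since otherwise $P_{s+1}$ would preserve a pair of fixed points of $P_s$, and so fix a line.

For $i\le s$, equation \eqref{eq:1} reads $f(P_i)=1+tj_i(j_i-1)$. Substituting this into \eqref{eq:2}, we find for $i<s$ that
\[
j_i=j_{i+1}\quad\mbox{or}\quad j_i=\varphi(j_{i+1}),\qquad\mbox{where }\varphi(j)=tj(j-1)-j+2.
\]
(For $t=1$ this would be the familiar relation for a Baer subplane.) Now $\varphi(1)=1$, $\varphi(0)=2$, $\varphi(2)=2t$, and $j_0=k\ge3$. So the distinct values in the sequence $j_s,j_{s-1},\dots,j_0$ begin with $0,2,2t$. Thus the chief series has terms $U<Y_1<Y$, with $|Y:Y_1|=2$, whose $j$-values are $2t$, $2$ and $0$ respectively. We have
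\[
f(Y)=1,\qquad f(Y_1)=1+2t,\qquad f(U)=1+2t^2(2t-1).
\]

Let $\la$ be a line fixed by $Y$. The group $Y$ permutes the $2t$ points of $\la$ fixed by $U$, and fixes none of them. It has one orbit of length $2$ with kernel $Y_1$. As $4\mid 2t$, it has a second orbit of length $2$, with kernel $Y_2$ say. Here $Y_2\ne Y_1$, because $Y_1$ fixes only two points of $\la$. Put $Y_0=Y_1\cap Y_2$. Then $U\le Y_0$ and $Y/Y_0$ is a four-group. Let $Y_3$ be the third subgroup strictly between $Y_0$ and $Y$, and write $f_a=f(Y_a)$. Note that $f_1,f_2>1$.

For $X\le P$, Glauberman's lemma gives $f(X)=|C_M(X)|/|C_{M_\alpha}(X)|$. Applying the Brauer--Wielandt formula to $C_M(Y_0)$ and to $C_{M_\alpha}(Y_0)$, we obtain $f_0=f_1f_2f_3$.

Every subgroup of $Y$ leaves all $t$ orbits invariant. For $a=1,2,3$, equation \eqref{eq:2} applied to $Y_a<Y$ gives $\sum_Oj_O(Y_a)=f_a-1$. Applied to $Y_0<Y_a$ it then gives
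\[
f_0/f_a+f_a=2+\sum_Oj_O(Y_0).
\]
Therefore $f_2f_3+f_1=f_1f_3+f_2=f_1f_2+f_3$. As $f_1,f_2>1$, this forces $f_1=f_2=f_3$. So $f(Y_0)=(1+2t)^3>f(U)$, contradicting $U\le Y_0$.

\smallskip
{\sc Case} (iii). Now $t$ is a power of $2$, so $P$ is transitive on the $t$ orbits of $M$ on $\cL$. Thus $MP$ is line-transitive, and Case (ii) applies to it.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
Each non-trivial $O_p(G)$ has orbits of length $p$, so it has order $p$ by Lemma~\ref{lem:p}(b). Hence $F=F(G)$ is cyclic and semiregular, and $G/F$ is abelian. By Lemma~\ref{lem:basic}(b), $F$ is transitive. Theorem~\ref{thm:3}(ii) shows that $b$ is odd.
\end{proof}

\section{Listing the parameters}

Let $G$ be line-transitive and point-imprimitive, with $13\le k\le25$. If $\gcd(k,v)>1$, then $\gcd(k,r)=k/\gcd(k,v)\le12$. By \cite{BDLNPZ,GTZ,HGW}, every example with $\gcd(k,r)\le12$ has $k\le12$. So $\gcd(k,v)=1$, and the {\sc Hypotheses} hold.

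Suppose that $t>1$. By Lemma~\ref{lem:basic}(a) there is a factorisation $v=cd$ with $c=1+2tx$, $d=1+2ty$ and $1\le x\le y$. The equation $v=1+tk(k-1)$ becomes
\[
\binom k2-x=y(1+2tx).
\]
Since $\binom k2\le300$ and $t\ge2$, we have $x\le8$. All solutions are found by factorising $\binom k2-x$ for these $x$, and they are listed in Table~\ref{tab:par}. Call a number a {\em degree} if it occurs as $c$ or $d$ in this table. For given $k$ and $t$, every divisor $n$ of $v$ with $1<n<v$ and $n\equiv1\pmod{2t}$ is a degree in the corresponding entry. A star marks the entries in which, for some prime $p$, the $p$-part of $v$ is not congruent to $1$ modulo $2t$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|p{0.84\textwidth}|}
\hline
$k$&entries $(t;\ c\cdot d)$\\ \hline
13&$(3;7\cdot67)$, $(4;25\cdot25)$, $(5;11\cdot71)$, $(38;77\cdot77)^*$\\
14&$(2;5\cdot73)$, $(4;9\cdot81)$, $(7;15\cdot85)^*$, $(22;45\cdot89)^*$\\
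15&$(6;13\cdot97)$\\
16&$(2;13\cdot37)$, $(3;7\cdot103)$, $(8;17\cdot113)$, $(59;119\cdot119)^*$\\
17&$(2;5\cdot109)$, $(3;19\cdot43)$, $(4;9\cdot121,\,33\cdot33)$, $(7;15\cdot127)^*$, $(13;27\cdot131)$, $(22;45\cdot133)^*$, $(67;135\cdot135)^*$\\
18&$(4;25\cdot49)$, $(9;19\cdot145)^*$\\
19&$(2;5\cdot137)$, $(3;13\cdot79)$, $(8;17\cdot161)^*$, $(42;85\cdot169)^*$\\
20&$(3;7\cdot163)$, $(4;9\cdot169)$, $(10;21\cdot181)^*$, $(13;27\cdot183)^*$, $(31;63\cdot187)^*$, $(94;189\cdot189)^*$\\
21&$(2;29\cdot29)$, $(3;13\cdot97)$, $(4;41\cdot41)$, $(5;11\cdot191)$, $(9;19\cdot199)$, $(104;209\cdot209)^*$\\
22&$(2;5\cdot185,\,25\cdot37)$, $(3;19\cdot73)$, $(11;23\cdot221)^*$, $(57;115\cdot229)^*$\\
23&$(3;7\cdot217,\,31\cdot49)$, $(4;9\cdot225,\,25\cdot81)$, $(10;21\cdot241)^*$, $(31;63\cdot249)^*$\\
24&$(2;5\cdot221,\,13\cdot85,\,17\cdot65)$, $(5;11\cdot251)$, $(12;25\cdot265)^*$, $(15;91\cdot91)^*$, $(27;55\cdot271)^*$, $(34;137\cdot137)$, $(137;275\cdot275)^*$\\
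25&$(4;49\cdot49)$, $(6;13\cdot277)$, $(11;23\cdot287)^*$, $(37;149\cdot149)$, $(149;299\cdot299)^*$\\ \hline
\end{tabular}
\caption{Parameters for $13\le k\le25$ and $t>1$}\label{tab:par}
\end{table}

All degrees are odd and less than $300$. Table~\ref{tab:soc} lists the non-abelian socles of primitive groups of these degrees, taken from \cite[Appendix B]{DM} and \cite{RD}. Type I consists of the $2$-transitive simple socles and Type II of the other simple socles. For orders and other data on these groups see \cite{Atlas}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|p{0.82\textwidth}|}
\hline
Type&socle (degree)\\ \hline
I&$A_n$ $(n)$; $L_3(2)$ (7); $L_2(8)$ (9); $L_2(11)$, $M_{11}$ (11); $L_3(3)$ (13); $A_7$, $A_8$ (15); $L_2(16)$ (17); $L_3(4)$ (21); $M_{23}$ (23); $L_3(5)$, $L_5(2)$ (31); $L_2(32)$ (33); $L_6(2)$ (63); $L_2(64)$, $U_3(4)$, ${\rm Sz}(8)$ (65); $L_3(8)$ (73); $L_4(4)$ (85); $L_3(9)$ (91); $L_5(3)$ (121); $L_7(2)$ (127); $L_3(11)$ (133); $L_3(13)$ (183)\\ \hline
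II&$A_6$ (15); $A_7$, $L_3(2)$ (21); $U_4(2)$ (27); $A_6$, $A_{10}$, $U_4(2)$ (45); $L_2(11)$, $M_{11}$, $A_{11}$ (55); $U_3(3)$, $\Sp_6(2)$ (63); $L_2(25)$ (65); $M_{22}$ (77); $\Sp_4(4)$ (85); $L_2(13)$, $A_{14}$ (91); $\Omega_8^-(2)$ (119); $\Sp_6(2)$, $\Omega_8^+(2)$ (135); ${\rm McL}$ (275)\\ \hline
III&$T\times T$ in product action $(m^2)$, where $T$ is of Type I or II and has degree $m\in\{5,7,9,11,13,15\}$\\ \hline
\end{tabular}
\caption{Non-abelian socles for the degrees in Table~\ref{tab:par}}\label{tab:soc}
\end{table}

\section{Detailed Analysis}

In this section $G$ is line-transitive and point-imprimitive, $13\le k\le25$, and $F=F(G)$. In Lemmas~\ref{lem:comp}--\ref{lem:H} we assume that $t>1$, so that an entry of Table~\ref{tab:par} applies. Projective planes are treated last.

\begin{lemma}\label{lem:comp}
$G$ has no components.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $N$ be the product of a conjugacy class of components.

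\smallskip
{\sc Case} 1. {\it $N$ is intransitive on $\cP$, or $C_G(N)\ne1$.}

Let $Y$ be an $N$-orbit in $\cP$. Choose a $G_Y$-invariant partition $\cB$ of $Y$, with $n>1$ classes, on which $G_Y$ is primitive. As $G$ is imprimitive, $n<v$. By Lemma~\ref{lem:basic}(a), both $|Y|$ and $|Y|/n$ are congruent to $1$ modulo $2t$, so $n$ is a degree.

The group $N^\cB$ is a non-trivial perfect normal subgroup of $G_Y^\cB$. Its centre is trivial, since a transitive abelian group is self-centralising. So $N^\cB$ is a direct product of non-abelian simple groups. A primitive group of odd degree has a unique minimal normal subgroup, so $N^\cB$ is the socle of $G_Y^\cB$ and appears in Table~\ref{tab:soc}. By Lemma~\ref{lem:orb}, $t$ divides $|\Out(N^\cB)|$, and no non-trivial subdegree of $N^\cB$ occurs just once.

In Types I and III the largest subdegree occurs just once. (In Type III the group $T$ is either $2$-transitive or is $A_6$ with subdegrees $1,6,8$.) In Type II we have $|\Out(N^\cB)|\le6$, so $t\le6$. Table~\ref{tab:par} then leaves only $L_2(25)$ with $n=65$, and $\Sp_4(4)$ with $n=85$. Their subdegrees are $1,10,24,30$ and $1,20,64$, a contradiction.

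\smallskip
{\sc Case} 2. {\it $N$ is transitive on $\cP$ and $C_G(N)=1$.}

Now $N$ is the unique minimal normal subgroup of $G$, so every non-trivial normal subgroup of $G$ is transitive. Camina and Praeger \cite{CP} proved that a line-transitive, point-imprimitive group with this property is almost simple. Thus $N$ is simple. It is not an alternating group, because by \cite{CNP} an alternating socle occurs only for $\PG_3(2)$.

Take a maximal non-trivial $G$-invariant partition, with $d$ classes of size $c$. Then $G$ is faithful and primitive on the classes, so $N$ appears in Table~\ref{tab:soc} with degree $d$. Also $v=cd$ divides $|N|$. Comparing group orders with Table~\ref{tab:par}, in which $c$ and $d$ may now occur in either order, leaves
\[
(N,d,c)=(\Sp_4(4),85,15),\ (L_4(4),85,15),\ (L_5(3),121,9),\ (L_7(2),127,15).
\]
In the first case $t=7$, which does not divide $|\Aut(N)|$. In the other cases the stabiliser in $N$ of a class $C$ has a perfect normal subgroup of index at most $3$, namely $4^3{:}\SL_3(4)$, $3^4{:}\SL_4(3)$ or $2^6{:}\SL_6(2)$. This subgroup has no proper subgroup of index less than $21$, so it acts trivially on $C$. Hence $N_C$ is intransitive on $C$, which is impossible.
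\end{proof}

\begin{lemma}\label{lem:semi}
If $O_p(G)$ is intransitive on $\cP$, or if $p>k$, then $O_p(G)$ is semiregular on points and on lines.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:p}(a) it suffices to consider points. Suppose that $O_p(G)$ is not semiregular, and let $c$ and $j$ be as in Lemma~\ref{lem:p}(b). Then $p\le k-j$, so $O_p(G)$ is intransitive. Hence $c$ is a degree and a proper power of $p$, that is, $c\in\{9,25,27,49,81,121,169\}$.

From $tj(j-1)\le tk+k-4$ we get $j(j-1)\le(3k-4)/2$. So $k-j\ge9$, and $k-j\ge10$ if $k\ge14$. Now \eqref{eq:p} fails for each of these values of $c$. The closest case is $c=81$, where $t=4$, $k\ge14$, and the right side is at least $88$.
\end{proof}

\begin{lemma}\label{lem:trans}
$F$ is transitive on $\cP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp}, $F\ne1$. Suppose that $F$ has $d>1$ orbits, of length $c=\prod p^{a}$. By Lemma~\ref{lem:semi}, $F$ is semiregular on points and lines, so $|F|=c$. By Lemma~\ref{lem:basic}(a), each $p^a\equiv1\pmod{2t}$.

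The group $X=G/F$ is faithful on $F/\Phi(F)$, so it embeds in $\prod\GL(a,p)$. It is transitive on the $d$ orbits, and is non-abelian by Lemma~\ref{lem:basic}(b). So $c$ is not square-free, and Table~\ref{tab:par} gives the following possibilities.
\[
\begin{array}{|c|l|c|}
\hline
c&d&\prod|\GL(a,p)|\\ \hline
9&81,121,169,225&2^4\cdot3\\
25&25,37,49,81,265&2^5\cdot3\cdot5\\
27&131,183&2^5\cdot3^3\cdot13\\
49&25,31,49&2^5\cdot3^2\cdot7\\
81&9,25&2^9\cdot3^6\cdot5\cdot13\\
121&9&2^4\cdot3\cdot5^2\cdot11\\
169&9,85&2^5\cdot3^2\cdot7\cdot13\\
225&9&2^9\cdot3^2\cdot5\\ \hline
\end{array}
\]
As $d$ divides $|X|$, we have $d=9$, $t=4$ and $c\in\{81,169,225\}$. Since $3\not\equiv1\pmod8$, the group $X$ is primitive on the nine orbits.

\smallskip
{\sc Case} 1. $c=169$ or $225$. We argue as in \cite[Lemma 4.2]{PZ}. A Sylow $3$-subgroup of $X$ has order $9$, so it is regular on the nine orbits. It is also a Sylow $3$-subgroup of $\GL(2,13)$ or of $\GL(2,3)\times\GL(2,5)$. So $X$ has a normal subgroup whose order is divisible by $3$ but not by $9$, namely the scalar subgroup of order $3$, or $X\cap\GL(2,3)$. This subgroup acts non-trivially and intransitively on the nine orbits, contradicting primitivity.

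\smallskip
{\sc Case} 2. $c=81$. Here $k=14$, $r=56$, and each line has $10$ inner pairs. By Lemma~\ref{lem:basic}(a), $|\Phi(F)|$ is $1$ or $9$. The second value would give $X\le\GL(2,3)$, so $F=Z_3^4$. Also $O_3(X)=1$. Let $K$ be the kernel of $G$ on the nine orbits.

We claim that $|K|$ is even. If $K=F$, then $X$ is primitive of degree $9$ with $O_3(X)=1$, so $7$ divides $|X|$, which is false. If $K/F$ is non-trivial of odd order, then $X$ has a normal subgroup of order $5$ or $13$. The normalisers of such subgroups in $\GL(4,3)$ have orders $320$ and $156$, and neither is divisible by $9$. This proves the claim.

Let $P$ be a Sylow $2$-subgroup of $G$, fixing $\alpha$, and let $g$ be an involution in $Z(P)\cap K$. Then $g$ fixes exactly $|C_F(g)|$ points in each $F$-orbit. Lemma~\ref{lem:basic}(c) gives $9|C_F(g)|\le67$, so $|C_F(g)|\le3$. For $\beta\ne\alpha$ the group $P_\beta$ fixes a line, so $4$ divides $|P:P_\beta|$. Since $P$ permutes the fixed points of $g$ in $\alpha^F$, we get $|C_F(g)|\equiv1\pmod4$. Hence $C_F(g)=1$, and $g$ inverts $F$.

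It follows that every inner pair is interchanged by an involution in the coset $Fg$. As $F$ is semiregular on lines, a line is fixed by at most one element of $Fg$. So the $10$ inner pairs on a line are all interchanged by the same involution, and are therefore disjoint. This gives $k\ge20$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:odd}
The numbers $k$, $v$, $t$ and the group $F$ are as in a line of Table~{\rm\ref{tab:main}}, and $F$ is regular on $\cP$.
\end{lemma}

\begin{proof}
Since $F$ is transitive, the $p$-part of $v$ is the orbit length of $O_p(G)$. So Lemma~\ref{lem:basic}(a) excludes the starred entries of Table~\ref{tab:par}.

In the unstarred entries with $t$ even, either $k$ is odd, or $t$ is a power of $2$, or $(k,t,v)=(24,34,137^2)$. The first two cases contradict Theorem~\ref{thm:3}. In the third, $F$ is regular of order $137^2$ by Lemma~\ref{lem:semi}. As $G$ is imprimitive, it normalises a subgroup of $F$ of order $137$. The stabiliser of that subgroup in $\Aut(F)$ has a normal Sylow $137$-subgroup with abelian quotient. Since $O_{137}(G/F)=1$, the group $G/F$ is abelian, contradicting Theorem~\ref{thm:3}(ii).

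The unstarred entries with $t$ odd are those of Table~\ref{tab:main}. In each of them $F$ is regular, by Lemma~\ref{lem:semi}. The Sylow subgroups of $F$ have order $p$ or $p^2$, except for one of order $27$ in Line 5. That one is a minimal normal subgroup of $G$, because $3,9\not\equiv1\pmod{26}$. So it is $Z_3^3$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:2}.

\begin{lemma}\label{lem:H}
There is an element $h\in G_\alpha$, with order as in Table~{\rm\ref{tab:main}}, such that $H=F\langle h\rangle$ is line-transitive. If $|h|=t$, then $H$ is a Frobenius group and is regular on lines.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:p}(a), $F$ has $t$ regular orbits on lines. The group $G_\alpha\le\Aut(F)$ permutes these transitively, and we claim that it induces a $t$-cycle on them. This is clear if $t$ is prime. If $t=9$, then $G_\alpha$ is abelian. The centraliser in $G_\alpha$ of the subgroup $Z_{19}$ of $F$ fixes a line, so it fixes all nine orbits. The induced group is therefore cyclic, and the claim follows.

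Choose $h\in G_\alpha$ of prime power order inducing a $t$-cycle. Then $H$ is line-transitive. If $|h|=t$, then $|H|=b$, so no non-identity element of $H$ fixes a line, and hence none fixes two points.

The relevant Sylow subgroup of $\Aut(F)$ has exponent $t$, except in Lines 4, 7, 11 and 13. In Line 11 it has exponent $9$, as required. In Lines 4, 7 and 13 write $F=A\times B$, where $(|A|,|B|)$ is $(43,19)$, $(7,163)$ or $(11,251)$ respectively. Suppose that $U=\langle h^t\rangle\ne1$. Then $U$ centralises $A$ and acts fixed-point-freely on $B$. Each conjugate of $U$ in $H$ fixes one $A$-orbit pointwise, is semiregular on the remaining points, and preserves every $B$-orbit. Each $A$-orbit arises in this way.

The stabiliser $H_\la$ is a Sylow subgroup of $FU$, so it is a conjugate of $U$. Let it fix $j$ points of $\la$, so that $|U|$ divides $k-j$. Two points of $\la$ in the same $A$-orbit are fixed by a conjugate of $U$, and this conjugate must be $H_\la$. Lemma~\ref{lem:basic}(a) now gives $|A|=1+tj(j-1)$.

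In Line 4 this equation has no solution. In Line 13 it gives $j=2$, but $5\nmid22$. In Line 7 it gives $j=2$, so $|U|$ divides $18$. If $|U|=9$, then $\la$ has at least $2\binom92=72$ inner pairs for the partition into $B$-orbits, whereas the correct number is $27$. So $|U|=3$ and $|h|=9$.
\end{proof}

\begin{lemma}\label{lem:planes}
If $t=1$, then Theorem~{\rm\ref{thm:1}(a)} or {\rm(c)} holds.
\end{lemma}

\begin{proof}
Here $\cS$ is a projective plane and $v=k^2-k+1$ is composite. So the order $k-1$ is $13$, $16$, $18$, $19$, $22$ or $23$. Order $22$ is excluded by the Bruck--Ryser theorem \cite{BR}.

Suppose that the order is $18$, so that $b=v=7^3$. A Sylow $7$-subgroup $N$ of $G$ is line-transitive, and we apply Lemma~\ref{lem:p} with $N$ in place of $G$. If $N_\alpha\ne1$, then $j\in\{5,12\}$, and $1+j(j-1)$ does not divide $7^3$. So $N$ is regular, and a line is a difference set in $N$.

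We now use the classical self-conjugacy argument. Let $A$ be a quotient of $N$ of order $49$, and let $a_g$ be the number of points of the line that map to $g\in A$. For each non-trivial character $\chi$ of $A$, the sum $z_\chi=\sum_ga_g\chi(g)$ satisfies $z_\chi\overline{z_\chi}=18$. Since $3$ is a primitive root modulo $49$, it is prime in $\mathbb Z[e^{2\pi i/49}]$, and so it divides $z_\chi$. Fourier inversion gives $49a_g\equiv19\pmod3$. Thus every $a_g$ is positive, although $\sum_g a_g=19<49$. So order $18$ does not occur.

In the remaining cases $v$ is $3\cdot61$, $3\cdot7\cdot13$, $3\cdot127$ or $7\cdot79$. Assume that $\cS$ is not Desarguesian. Gill \cite{Gill} proved that a point-transitive group of a non-Desarguesian plane has no components. By Lemma~\ref{lem:p}(b), $F$ is cyclic and semiregular. Hence $G/F$ embeds in $\Aut(F)$, and $v/|F|$ divides $|\Aut(F)|$. This forces either $|F|=v$, or $3\mid v$ and $|F|=v/3$. Huang and Schmidt \cite{HS} showed that every cyclic plane of order less than $41$ is Desarguesian. So $|F|\ne v$, and (c) holds.
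\end{proof}

For $k\le12$, Theorem~\ref{thm:1} is \cite[Theorem 1.1]{PZ}. For $13\le k\le25$ it follows from Theorem~\ref{thm:2} and Lemma~\ref{lem:planes}.

\end{document}
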